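\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{statement}[proposition]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Isotropic Chow groups without cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that {\it isotropic} and {\it numerical} Chow groups with
$\ff_p$-coefficients agree over a {\it flexible} field of characteristic zero. A.Vishik conjectured
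this, proved it for divisors and in small dimensions, and later established it in general by means
of algebraic cobordism and the Brown-Peterson projector. Our argument covers all dimensions and all
primes at once. It needs only classical intersection theory and resolution of singularities.
Cohomological operations are replaced by the choice of a dual basis for the degree pairing.
\end{abstract}

\section{Introduction}

Numerical equivalence of cycles is easy to define, but the definition does not say where numerically
trivial cycles come from. Modulo a prime $p$, and over a field which is not algebraically closed,
there is one evident source. A variety is {\it anisotropic} if $p$ divides the degree of each of its
closed points, and a cycle pushed forward from such a variety has all its intersection numbers
divisible by $p$. The quotient of $\CH/p$ by these cycles is the {\it isotropic Chow group}.
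It was introduced by A.Vishik in \cite{V1} to describe morphisms of {\it isotropic Chow motives}.
He conjectured \cite[Conj. 4.7]{V1} that there is no other source of numerically trivial cycles
when the ground field is {\it flexible}, that is, of the form $k_0(t_1,t_2,\ldots)$.

The main theorem of that article, \cite[Thm 4.11]{V1}, confirms the conjecture in three cases:
varieties of dimension at most $5$, divisors, and cycles of dimension at most $2$. Its proof is a long
sequence of blow-ups and deformations which depends on the dimension and on the prime.
The range was enlarged in \cite{V2} using Adams and Steenrod operations, and the whole conjecture was
settled in \cite[Thm 4.12]{V3}. The last proof, summarized in \cite[Sect. 2]{V5}, is the simplest
earlier one known to us. It has two halves. First, a numerically trivial class on $X$ is represented by
a map $f:Y\to X$ from a smooth projective variety, such that every polynomial in the Chern classes of
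$Y$ has numerically trivial push-forward. Second, the class of such a map is turned into a numerically
trivial complete intersection, whose generic representative is anisotropic. The second half is
elementary. The first one \cite[Props 4.1, 4.3]{V3} rests on the algebraic cobordism of
M.Levine and F.Morel \cite{LM}, the classification of multiplicative operations between free
theories, the Riemann-Roch theorem for these operations, the projector defining the Brown-Peterson
theory, and the universality of the Landweber-Novikov operations of that theory.

Our purpose is to show that none of this machinery is needed. Start with any representative
$f:Y\to X$, and let $m$ be the least weight of a characteristic class $P$ for which $f_*P(T_Y)$ is
numerically non-trivial. Choose a basis $z_i$ for the numerical span of these classes in weight $m$,
and classes $y_i$ dual to it. Represent $z_i$ by $Z_i\to X$. Intersecting $Y$ with $-y_i$ produces a
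smooth projective $m$-fold $M_i$ (Lemma \ref{realize}), and adding the products $M_i\times Z_i$ to $Y$
cancels all the classes of weight $m$ at once, without changing the cycle (Proposition \ref{kill}).
The only geometry involved is the construction of $M_i$, and it comes from the same two facts as the
second half of the proof: a formula on a blow-up and a property of generic sections. In this way we
obtain the full conjecture, and hence \cite[Thm 4.11]{V1} - see Theorem \ref{main}.

The division into two halves is due to Vishik, and so are the ideas of the second half: generic sections
(\cite[Prop. 4.15]{V1}, \cite[Prop. 4.5]{V3}), the map to a Grassmannian (\cite[Sect. 4.1]{V3}) and the
blow-up formula (\cite[Lem. 4.10]{V3}). We prove these in full, for vector bundles in place of sums of
line bundles, which removes the auxiliary projective and flag bundles of \cite{V3}. Correcting a
representative by products $M\times Z$ is a classical device of bordism theory (cf. \cite{CF}), and the
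construction of $M_i$ is akin to the smoothing of cycles by linkage in \cite{Hi2} and \cite{Be}.
What is new here is the proof of the first half. The method of \cite{V3} also applies to Morava
K-theories, which we do not treat.

Section \ref{s-main} contains the definitions and deduces the Main Theorem from one geometric
proposition. That proposition is proven in Section \ref{s-aux}.

\subsection{Notations and conventions}

We fix a prime $p$ and a field $k$ of characteristic zero. Varieties are quasi-projective and
equidimensional, and may be disconnected or empty.

\smallskip\noindent
$\Ch=\CH/p$. All Chern classes are taken in $\Ch$. For projective $X$, the map $\deg:\Ch(X)\to\ff_p$
is the degree on zero-cycles, and is zero in positive dimensions.

\smallskip\noindent
A {\it characteristic class} is a homogeneous polynomial $P\in\ff_p[c_1,c_2,\ldots]$, where $c_i$ has
weight $i$. Its weight is denoted $|P|$. For elements $\alpha,\beta$ of $K_0$, the Whitney formula gives
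\begin{equation}
\label{whitney}
P(\alpha+\beta)=P(\alpha)+\sum_jP_j(\alpha)\cdot P'_j(\beta),\qquad\text{with}\quad|P_j|<|P|.
\end{equation}

\noindent
A {\it $p$-twist} of a vector bundle is its tensor product with $L^{\otimes p}$, for a line bundle $L$.
It has the same Chern classes as the original bundle, and is globally generated for $L$ sufficiently
ample.

\smallskip
Besides intersection theory as in \cite{Fu}, we use the theorem of H.Hironaka \cite{Hi}: every integral
projective variety receives a birational morphism from a smooth projective one, which is an isomorphism
over the smooth locus. It implies that, for projective $X$, every element of $\Ch_d(X)$ has the form
$f_*[Y]$, for some $f:Y\to X$ with $Y$ smooth projective of dimension $d$. Indeed, take a cycle with
non-negative coefficients, resolve its components and repeat each of them according to its coefficient.

\subsection{Flexible fields}

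\begin{definition}[{\cite[Def. 1.1]{V1}}]
The field $k$ is {\it flexible} if $k=k_0(t_1,t_2,\ldots)$, for a subfield $k_0$ and an infinite
sequence of elements algebraically independent over it.
\end{definition}

Such a field always has spare parameters.

\begin{proposition}
\label{spare}
Let $k$ be flexible and $N\geq 0$. Any finite collection of varieties, morphisms, vector bundles and
sections over $k$ is defined over a subfield $k'$ such that $k=k'(\tau_1,\ldots,\tau_N)$, with
$\tau_1,\ldots,\tau_N$ algebraically independent over $k'$.
\end{proposition}

\begin{proof}
The collection is defined over $k_0(t_1,\ldots,t_l)$, for some $l$. Put $\tau_j=t_{l+j}$, and let $k'$
be generated over $k_0$ by all the other $t_i$.
\end{proof}

\section{Isotropic Chow groups}
\label{s-main}

\subsection{Numerical equivalence and isotropy}

Let $X$ be a smooth projective variety. A class $u\in\Ch(X)$ is {\it numerically trivial}, written
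$u\equiv 0$, if $\deg(u\cdot y)=0$ for all $y\in\Ch(X)$. Such classes form an ideal, with quotient
$\Ch_{Num}(X)$. By the projection formula they are stable under pull-backs, and so under external
products with arbitrary classes.

\begin{definition}[{cf. \cite[Defs 2.14, 2.15]{V1}}]
\label{def-anis}
A scheme of finite type over $k$ is {\it anisotropic} if $p$ divides the degree of each of its closed
points. A class in $\Ch(X)$ is {\it anisotropic} if it is a push-forward from an anisotropic projective
scheme. The {\it isotropic Chow group} $\Ch_{k/k}(X)$ is the quotient of $\Ch(X)$ by the subgroup of
anisotropic classes.
\end{definition}

A scheme which maps to an anisotropic one is itself anisotropic. So, by resolution, an anisotropic class
in $\Ch_d(X)$ has the form $f_*[Y]$ with $Y$ smooth, projective and anisotropic. It is numerically
trivial, since $\deg(f_*[Y]\cdot y)=\deg(f^*y)=0$. This gives a surjection
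$\Ch_{k/k}(X)\twoheadrightarrow\Ch_{Num}(X)$.

\begin{remark}
This is the definition of $\Ch_{k/k}$ adopted in \cite{V2} and \cite{V3}. It agrees with the motivic
one of \cite{V1}, for the following reason (cf. \cite[Prop. 2.16]{V1}). The motivic group is
$\op{Hom}(T(d)[2d],M(X)\otimes\wt{\mathcal X}_{\mathbf Q})$ in Voevodsky's category $\op{DM}(k;\ff_p)$.
Here $T$ is the unit object, ${\mathbf Q}$ is the disjoint union of all connected anisotropic smooth
projective varieties, and $\wt{\mathcal X}_{\mathbf Q}$ is the cone of the map from the motive of the
\v{C}ech simplicial scheme of ${\mathbf Q}$ to $T$. The skeleta filter
$M(X)\otimes\wt{\mathcal X}_{\mathbf Q}$ with graded pieces $M(X\times{\mathbf Q}^i)[i]$, $i\geq 0$.
The object $T(d)[2d]$ is compact, and has no non-zero maps to $M(Z)[j]$ for $Z$ smooth projective and
$j>0$. So the group is the cokernel of $\Ch_d(X\times{\mathbf Q})\to\Ch_d(X)$, which is the quotient of
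Definition \ref{def-anis}.
\end{remark}

Here is the Main Theorem.

\begin{theorem}
\label{main}
Let $k$ be a flexible field and $X$ be a smooth projective variety over $k$. Then every numerically
trivial class in $\Ch(X)$ is anisotropic. In other words, $\Ch_{k/k}(X)=\Ch_{Num}(X)$.
\end{theorem}

The cases $\dim(X)\leq 5$, $\Ch^1$, and $\Ch_d$ with $d\leq 2$ constitute \cite[Thm 4.11]{V1}.

\subsection{The proof of the Main Theorem}

From now on $k$ is flexible. All the geometry we need concerns subvarieties whose normal Chern classes
extend to the ambient variety in the following sense.

\begin{definition}
An {\it admissible triple} $(B,A,E)$ of codimension $r\geq 1$ consists of a smooth projective variety
$B$, a smooth closed subvariety $A$ of codimension $r$, and a vector bundle $E$ of rank $r$ on $B$,
such that
$$
c(E)|_A=c(N_{A\subset B})\in\Ch(A)\qquad\text{and}\qquad c_r(E)=0\in\Ch(B).
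$$
\end{definition}

The last condition holds whenever $E$ has a trivial line bundle as a direct summand.

\begin{proposition}
\label{geom}
Let $(B,A,E)$ be an admissible triple of codimension $r$.
\begin{itemize}
\item[$(1)$] If $[A]\equiv 0$ on $B$, then the class $[A]$ is anisotropic.
\item[$(2)$] Let $h:V\to B$ be a morphism from a smooth projective variety, with $h^{-1}(A)$ nowhere
dense in $V$. Then there is a smooth projective variety $M$ of dimension $\dim(V)-r$ such that, for
every characteristic class $P$,
$$
\deg P(T_M)=-\deg\bigl(P(T_V-h^*E)\cdot h^*[A]\bigr).
$$
\end{itemize}
\end{proposition}

This is proven in Section \ref{s-aux}. We use part $(2)$ to find a good representative of a given
class, and then apply part $(1)$ to it.

\subsubsection{Cancelling characteristic classes}

Let $f:Y\to X$ be a morphism of smooth projective varieties, and $d=\dim(Y)$. Call $f$ {\it $m$-trivial}
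if $f_*P(T_Y)\equiv 0$ for all characteristic classes $P$ of weight $<m$. Thus $1$-triviality means
just that $f_*[Y]\equiv 0$.

The numbers which prevent an $m$-trivial map from being $(m+1)$-trivial turn out to be the Chern numbers
of actual varieties.

\begin{lemma}
\label{realize}
Let $f$ be $m$-trivial, with $1\leq m\leq d$, and let $y\in\Ch^{d-m}(X)$. Then there is a smooth
projective variety $M$ of dimension $m$ such that, for all $P$ of weight $m$,
$$
\deg P(T_M)=-\deg\bigl(f_*P(T_Y)\cdot y\bigr).
$$
\end{lemma}

\begin{proof}
Write $y=g_*[W]$, with $g:W\to X$ and $W$ smooth projective of dimension $\dim(X)-d+m$. The triple
$$
B=X\times X\times\pp^1,\qquad A=\Delta_X\times\{0\},\qquad E=pr_2^*T_X\oplus O
$$
is admissible of codimension $r=\dim(X)+1$. Let $V=Y\times W\times\pp^1$ and $h=f\times g\times id$.
Then $\dim(V)-r=m$, and $h^{-1}(A)\subset Y\times W\times\{0\}$ is nowhere dense.
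By Proposition \ref{geom}(2) and the projection formula, we get $M$ of dimension $m$ with
$$
\deg P(T_M)=-\deg\bigl(h_*P(T_V-h^*E)\cdot[A]\bigr).
$$
The element $T_V-h^*E$ is the sum of the pull-backs of $T_Y$ and of an element of $K_0(W\times\pp^1)$.
So, by (\ref{whitney}),
$$
h_*P(T_V-h^*E)=f_*P(T_Y)\times y\times[\pp^1]+\sum_jf_*P_j(T_Y)\times a_j,
$$
with $|P_j|<m$ and $a_j\in\Ch(X\times\pp^1)$. The sum over $j$ is numerically trivial, because $f$ is
$m$-trivial. The intersection number of the first term with $[A]$ is $\deg(f_*P(T_Y)\cdot y)$.
\end{proof}

Linear algebra now removes these obstructions one weight at a time.

\begin{proposition}
\label{kill}
Let $u\in\Ch_d(X)$ be numerically trivial. Then $u=f_*[Y]$, for some $f:Y\to X$ with $Y$ smooth
projective of dimension $d$, such that $f_*P(T_Y)\equiv 0$ for every characteristic class $P$.
\end{proposition}

\begin{proof}
Any representative $f:Y\to X$ of $u$ is $1$-trivial, and classes of weight $>d$ vanish on $Y$. So it
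suffices to pass from an $m$-trivial representative to an $(m+1)$-trivial one, for $1\leq m\leq d$.

The classes $f_*P(T_Y)$ with $|P|=m$ span a finite-dimensional subspace of $\Ch_{Num}(X)$. Choose
$z_1,\ldots,z_l\in\Ch_{d-m}(X)$ giving a basis of it. The functionals $\deg(z_j\cdot-)$ on
$\Ch^{d-m}(X)$ are linearly independent, so there are $y_1,\ldots,y_l\in\Ch^{d-m}(X)$ with
$\deg(z_j\cdot y_i)=\delta_{ij}$. Then, for all $P$ of weight $m$,
\begin{equation}
\label{dual}
f_*P(T_Y)\equiv\sum_i\deg\bigl(f_*P(T_Y)\cdot y_i\bigr)\cdot z_i.
\end{equation}
Represent $z_i$ by a map $Z_i\to X$, with $Z_i$ smooth projective of dimension $d-m$, and let $M_i$ be
the variety given by Lemma \ref{realize} for $y_i$. Consider
$$
f':\;Y'=Y\sqcup\coprod_i(M_i\times Z_i)\longrightarrow X,
$$
where $M_i\times Z_i$ maps to $X$ through $Z_i$. The variety $Y'$ is smooth projective of dimension $d$.
As $\dim(M_i)=m$, formula (\ref{whitney}) shows that the push-forward of $P(T_{M_i\times Z_i})$ to $Z_i$
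is zero for $|P|<m$, and is $\deg P(T_{M_i})\cdot[Z_i]$ for $|P|=m$.

Hence $f'_*P(T_{Y'})=f_*P(T_Y)$ for $|P|<m$. So $f'$ is $m$-trivial and, taking $P=1$, it still
represents $u$. For $|P|=m$ we get
$$
f'_*P(T_{Y'})=f_*P(T_Y)+\sum_i\deg P(T_{M_i})\cdot z_i\equiv 0,
$$
by the choice of $M_i$ and (\ref{dual}). Thus $f'$ is $(m+1)$-trivial.
\end{proof}

\begin{remark}
The dual classes $y_i$ exist because the coefficients form a field. This is essential: the analogue of
Theorem \ref{main} modulo $4$ is false \cite[Thm 2.2]{V4}.
\end{remark}

\subsubsection{Passing to a Grassmannian}

It remains to place our representative in an admissible triple while keeping it numerically trivial.

\begin{proposition}
\label{grass}
Let $f:Y\to X$ be a morphism of smooth projective varieties, such that $f_*P(T_Y)\equiv 0$ for every
characteristic class $P$. Then $f_*[Y]$ is anisotropic.
\end{proposition}

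\begin{proof}
Let $d=\dim(Y)$. Choose a very ample line bundle $L$ on $Y$ such that $T_Y\otimes L^{\otimes p}$ is
generated by global sections, say by $N$ of them. Let $G$ be the Grassmannian of $d$-dimensional
quotients of $k^N$, with the tautological sequence $0\to S\to O^N\to Q\to 0$. The sections define a map
$\gamma:Y\to G$ with $\gamma^*Q=T_Y\otimes L^{\otimes p}$. Choose also a closed embedding
$\iota:Y\to\pp^n$ with $\iota^*O(1)=L^{\otimes p}$. Composing it with a linear embedding, we may assume
that $n>N$. Put
$$
B=X\times G\times\pp^n,\qquad A=(f,\gamma,\iota)(Y)\cong Y,\qquad
E=T_X\oplus T_G\oplus S\oplus O^{n-N},
$$
where all bundles are pulled back to $B$.

The bundle $E$ has rank $\dim(B)-d$ and has a trivial summand. The hyperplane class $H$ of $\pp^n$
restricts to $p\cdot c_1(L)=0$ on $A$, so $c(T_{\pp^n})|_A=1$. Also $c(Q)|_A=c(T_Y)$, so
$c(S)|_A=c(T_Y)^{-1}$. Therefore
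$$
c(N_{A\subset B})=c(T_B)|_A\cdot c(T_Y)^{-1}=c(E)|_A,
$$
and the triple $(B,A,E)$ is admissible.

The group $\Ch(B)$ is spanned by the products $x\cdot P(Q)\cdot H^i$, where $x\in\Ch(X)$, $P$ is a
characteristic class and $i\geq 0$ - see \cite[Thm 3.3, Prop. 14.6.5]{Fu}. The intersection number of
such a product with $[A]$ is zero for $i>0$, and is $\deg(x\cdot f_*P(T_Y))=0$ for $i=0$. Thus
$[A]\equiv 0$. By Proposition \ref{geom}(1), $[A]$ is anisotropic, and so is its push-forward $f_*[Y]$
to $X$.
\end{proof}

Propositions \ref{kill} and \ref{grass} together give Theorem \ref{main}.

\section{Auxiliary results}
\label{s-aux}

Here we prove Proposition \ref{geom}.

\subsection{Up to blow-up, an admissible subvariety is a top Chern class}

\begin{statement}
\label{blow}
Let $(B,A,E)$ be an admissible triple of codimension $r$, and $\pi:\wt{B}\to B$ be the blow-up at $A$,
with exceptional divisor $j:D\to\wt{B}$. Then there is a globally generated vector bundle $F$ of rank
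$r$ on $\wt{B}$ such that:
\begin{itemize}
\item[$(a)$] $c_r(F)=-\pi^*[A]$;
\item[$(b)$] $c_r(F)|_D=0$;
\item[$(c)$] $c(F)=c(\pi^*E)$ on $\wt{B}\backslash D$.
\end{itemize}
\end{statement}

\begin{proof}
Let $F$ be a globally generated $p$-twist of $\pi^*E\otimes O(-D)$. Then $(c)$ is clear.
Let $\rho=-[D]$, and let ${\mathcal N}$ be the pull-back of $N_{A\subset B}$ to $D$. It contains
$O(D)|_D$ as the tautological line subbundle, and the key formula \cite[Prop. 6.7(a)]{Fu} says that
$$
\pi^*[A]=j_*\,c_{r-1}\bigl({\mathcal N}/O(D)|_D\bigr).
$$
The total Chern class of this quotient is $j^*\bigl(c(\pi^*E)\cdot(1-\rho)^{-1}\bigr)$, and $j_*j^*$ is
multiplication by $-\rho$. Since $c_r(E)=0$, we obtain
$$
-\pi^*[A]=\sum_{i=0}^{r-1}c_i(\pi^*E)\,\rho^{r-i}=c_r\bigl(\pi^*E\otimes O(-D)\bigr)=c_r(F),
$$
which is $(a)$. Finally, $(\pi^*[A])|_D$ is the pull-back of
$[A]|_A=c_r(N_{A\subset B})=c_r(E)|_A=0$. This gives $(b)$.
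\end{proof}

\subsection{General position results}

Flexibility enters the proof only through the next statement.

\begin{statement}
\label{generic}
Let $F$ be a globally generated vector bundle of rank $r$ on a variety $C$ over a flexible field $k$,
and $\varphi_i:V_i\to C$ be finitely many morphisms from smooth projective varieties. Then $F$ has a
section $s$ such that, for each $i$, the zero scheme $Z_i\subset V_i$ of $\varphi_i^*s$ satisfies:
\begin{itemize}
\item[$(a)$] $Z_i$ is smooth of codimension $r$ (possibly empty), with normal bundle
$\varphi_i^*F|_{Z_i}$ and class $[Z_i]=\varphi_i^*c_r(F)$;
\item[$(b)$] if $\varphi_i^*c_r(F)\equiv 0$ on $V_i$, then $Z_i$ is anisotropic.
\end{itemize}
\end{statement}

\begin{proof}
Let $s_1,\ldots,s_N$ be sections generating $F$. By Proposition \ref{spare}, all our data, including
these sections, are defined over a subfield $k'$ with $k=k'(\tau_1,\ldots,\tau_N)$. Put
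$s=\sum_j\tau_js_j$. Fix $i$ and drop it from the notation.

Let $V'$ be the model of $V$ over $k'$, and view $\tau_1,\ldots,\tau_N$ as coordinates on $\aaa^N_{k'}$.
Let $I\subset V'\times\aaa^N_{k'}$ be the zero scheme of $\sum_j\tau_j\varphi^*s_j$. It is the total
space of a vector bundle on $V'$, the kernel of the surjection $O^N\to\varphi^*F$. In particular, $I$ is
smooth of codimension $r$. The embedding $Z\subset V$ is the fiber of $I\subset V'\times\aaa^N_{k'}$ over
the generic point $\op{Spec}(k)$ of $\aaa^N_{k'}$. So $Z$ is regular, hence smooth, of codimension $r$.
Thus $\varphi^*s$ is a regular section, and $(a)$ follows \cite[Prop. 14.1]{Fu}.

Both pull-backs $\Ch(V')\to\Ch(I)\to\Ch(Z)$ are surjective: the first by homotopy invariance
\cite[Prop. 1.9]{Fu}, the second because a subvariety of $Z$ is the generic fiber of its closure in $I$.
The map $Z\to V'$ factors through $V$, so the restriction $\Ch(V)\to\Ch(Z)$ is surjective as well.
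Hence the class of any closed point of $Z$ is $y|_Z$, for some $y\in\Ch(V)$, and its degree modulo $p$ is
$\deg(y\cdot[Z])=\deg(y\cdot\varphi^*c_r(F))$. This proves $(b)$.
\end{proof}

Both parts of Proposition \ref{geom} follow by applying this to the bundle of Statement \ref{blow}.

\begin{proof}[Proof of Proposition \ref{geom}]
Let $\pi:\wt{B}\to B$, $D$ and $F$ be as in Statement \ref{blow}.

(1) We have $c_r(F)=-\pi^*[A]\equiv 0$. By Statement \ref{generic}, applied to the identity map of
$\wt{B}$, this is the class of an anisotropic subvariety $Z$. So $[A]=\pi_*\pi^*[A]=-\pi_*[Z]$ is
anisotropic.

(2) On the dense open subset $U=V\backslash h^{-1}(A)$, the map $h$ lifts to $\wt{B}$. Resolve the
closure of the graph of this lifting in $V\times\wt{B}$. We get a smooth projective variety $\wt{V}$ with
maps $\sigma:\wt{V}\to V$ and $\wt{h}:\wt{V}\to\wt{B}$, such that $\pi\circ\wt{h}=h\circ\sigma$, and
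$\sigma$ is birational and is an isomorphism over $U$. Note that
$\sigma^{-1}(U)=\wt{V}\backslash\wt{h}^{-1}(D)$.

Apply Statement \ref{generic} to the two maps $\wt{h}:\wt{V}\to\wt{B}$ and $j:D\to\wt{B}$, and let $s$ be
the resulting section. The zero scheme $M$ of $\wt{h}^*s$ is smooth projective of dimension $\dim(V)-r$,
and by Statement \ref{blow}(a),
$$
[M]=\wt{h}^*c_r(F)=-\sigma^*h^*[A].
$$
The zero scheme of $s|_D$ is anisotropic, by Statement \ref{blow}(b). So
$M_0=M\cap\wt{h}^{-1}(D)$, which maps to it, is anisotropic too.

On $M\backslash M_0$ we have an exact sequence $0\to T_M\to\sigma^*T_V\to\wt{h}^*F\to 0$, and
$c(\wt{h}^*F)=c(\sigma^*h^*E)$ there, by Statement \ref{blow}(c). So the classes $P(T_M)$ and
$\sigma^*P(T_V-h^*E)|_M$ agree on $M\backslash M_0$. By the localization sequence \cite[Prop. 1.8]{Fu},
their difference comes from $M_0$, and therefore has degree zero. Hence
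$$
\deg P(T_M)=\deg\bigl(\sigma^*P(T_V-h^*E)\cdot[M]\bigr)=-\deg\bigl(P(T_V-h^*E)\cdot h^*[A]\bigr),
$$
since $\sigma_*\sigma^*=id$.
\end{proof}

\end{document}
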